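\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tV}{\widetilde{V}}

\title{The Ba{\l}aban variational problem in the non-linear sigma model\\ by energy comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

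\begin{document}
\maketitle

\begin{abstract}
Dybalski, Stottmeister and Tanimoto proved that the action of the two-dimensional $O(4)$ lattice sigma model has exactly one small field critical point with prescribed, slowly varying block averages. Their smallness conditions are uniform in the volume. We give a short, self-contained proof of this theorem which uses neither Green functions nor a fixed point argument. Uniqueness follows from an identity for the difference of two actions and a Poincar\'e inequality in one box. For existence we minimize the action without the small field condition and recover this condition by comparison with block-constant fields. The proof gives explicit constants and shows, in addition, that the critical point is the non-degenerate global minimum under the constraint.
\end{abstract}

\tableofcontents

\section{Introduction}

The non-linear sigma model in two dimensions is a standard testing ground for methods intended for four-dimensional Yang--Mills theory. Both models have curved target spaces and both are asymptotically free in perturbation theory. In Ba{\l}aban's approach to such models, a renormalization group step integrates over all lattice fields $U$ whose block average $\mcC(U)$ equals a given coarse field $V$. The integral is expanded around a background field, which is a critical point of the action $\mcA$ under the constraint $\mcC(U)=V$. The construction of this field is called the Ba{\l}aban variational problem. Its place in the programme is explained in \cite[Section 2.7]{DST26}.

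For gauge theories the problem was treated by Ba{\l}aban \cite{Ba85}. Goswami \cite{Go22} adapted this treatment to chiral models with a logarithmic block average, relying on Ba{\l}aban's propagator estimates. Dybalski, Stottmeister and Tanimoto \cite{DST24} solved the problem for one step of the $O(4)$ model, with the average defined by the polar decomposition. It is their theorem that we reprove here. Its difficulty lies in the uniformity in the volume: the small field condition is a pointwise bound, while the action controls only a sum over the whole lattice.

In \cite{DST24} the critical point equation is brought to a fixed point form. This form involves the Green function $G=(-\Delta+Q^*Q)^{-1}$, where $Q$ is the linear block average, and the inverse of a field-dependent perturbation of $QGQ^*$. The contraction property in the supremum norm is then derived from estimates on the non-linear remainder and from exponential decay of integral kernels. The latter rests on the random walk expansion of \cite{BJ85} and on the method of images. Decay can also be obtained by the Combes--Thomas method, cf.\ \cite{DST23}, but this would leave the fixed point analysis in place. We know of no other proof of the theorem.

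Our proof needs none of these tools. We view $SU(2)$ as the unit sphere in $\real^4$, so that the action becomes the Dirichlet energy $\sum_b|\nabla U(b)|^2$. The constraint then says that the mean of $U$ over each box points in the direction of $V$. There are three steps.
\begin{enumerate}
\item The difference $f=W-U$ of two constrained fields satisfies a Poincar\'e inequality in each box, as soon as \emph{one} of them is close to $V$.
\item If $U$ is a small field critical point, then
\[
\mcA(W)-\mcA(U)=\sum_b|\nabla f(b)|^2-\sum_x\mu(x)|f(x)|^2,
\]
where $\mu$ is a small Lagrange multiplier. By step 1, $U$ is the strict global minimum. In particular it is unique.
\item A global minimizer exists by compactness. Replacing it with $V$ on a rectangle of boxes preserves the constraint, so it cannot lower the action. By step 1, this gives a recursive inequality for concentric rectangles, whose iteration yields the small field condition uniformly in the volume.
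\end{enumerate}

The devices behind these steps are classical. The identity in step 2 is a lattice version of a familiar computation for harmonic maps into spheres, where it is combined with Hardy's inequality to show minimality of the equator map, cf.\ \cite{JK83,Ho00}. Step 3 is Widman's hole-filling technique \cite{Wi71}, applied directly to minimizers in the manner of Giaquinta and Giusti \cite{GG82}. From \cite[Section 2]{DST24} we take the observations that the constraint is linear in suitable variables and that it keeps small fields close to $V$. Both are proved anew below. Our contribution is to notice that these elementary arguments suffice. Apart from basic linear algebra and calculus, we use only the Lagrange multiplier rule.

Like \cite{DST24}, we consider a single renormalization group step, with constants depending on the box size. We make no claim about $k$ steps uniformly in $k$. Nor do we recover the kernel estimates of \cite{DST24}, which are of independent interest.

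The theorem is stated in Subsection~\ref{setting}. Sections~\ref{preparations}, \ref{geometric} and \ref{analytic} carry out steps 1, 2 and 3, respectively.

\bigskip
\noindent\textbf{Notation}
\begin{enumerate}
\item $L\geq 2$ and $n\geq 1$ are integers. The lattice is $\Om:=\{0,\ldots,n-1\}^2$ and the coarse lattice is $\Om_1:=\Om\cap L\mathbb{Z}^2$.
\item $\Om'$ is the set of bonds $b=(b_-,b_+)=(x,x+e_\nu)$, $\nu=0,1$, with both ends in $\Om$. The bonds of $\Om_1$ are the pairs $(y,y+Le_\nu)$ with both ends in $\Om_1$.
\item The boxes $B_1(y):=\{x\in\Om \mid y_\nu\leq x_\nu<y_\nu+L,\ \nu=0,1\}$, $y\in\Om_1$, partition $\Om$ into rectangles with at most $L$ sites per side. The box containing $x$ is $B_1(y_x)$. For a box $B$ we denote by $B'$ the set of bonds with both ends in $B$.
\item $u\cdot v$ and $|u|$ are the Euclidean scalar product and length, and $\|\cdot\|_{\op}$ is the operator norm of a matrix. For a set $S$ of sites or bonds, $|S|$ is its cardinality and $\|f\|_S^2:=\sum_{s\in S}|f(s)|^2$. The maximum of $|f|$ is denoted $\|f\|_\infty$.
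\item For $f:\Om\to\real^4$ we write $(Qf)(y)$ for the arithmetic mean of $f$ over $B_1(y)$, and we put $\nabla f(b):=f(b_-)-f(b_+)$. Then $\nabla^*\nabla f(x)=\sum_{x'}(f(x)-f(x'))$, where $x'$ runs over the at most four neighbours of $x$ in $\Om$.
\end{enumerate}

\subsection{The setting and results}\label{setting}

We recall the definitions of \cite{DST24}. Let $\Conf(\Om)$ be the set of maps $U:\Om\to SU(2)$. The action and the set of small fields are
\begin{align*}
\mcA(U)&:=\sum_{b\in\Om'}\mathrm{Re}\,\Tr\big(1-U(b_-)U(b_+)^*\big),\\
\Conf_\eps(\Om)&:=\{U\in\Conf(\Om)\mid \|U(b_-)U(b_+)^*-1\|_{\op}\leq\eps \text{ for all } b\in\Om'\}.
\end{align*}
The set $\Conf_{\eps_1}(\Om_1)$ is defined in the same way on the coarse lattice. The block average $\mcC(U)(y)$ is the unitary factor in the polar decomposition of $L^{-2}\sum_{x\in B_1(y)}U(x)$. By convention it equals $1$ if this sum vanishes.

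A configuration $U$ with $\mcC(U)=V$ is a \emph{critical point} of the constrained problem if, for each family $X=\{X(x)\}_{x\in\Om}$ of traceless Hermitian matrices,
\begin{equation}\label{critical}
\frac{d}{dt}\mcC(\e^{\ii tX}U)\Big|_{t=0}=0\quad\Longrightarrow\quad \frac{d}{dt}\mcA(\e^{\ii tX}U)\Big|_{t=0}=0.
\end{equation}
We will see in Subsection~\ref{sets} that $\mcC$ is smooth near all configurations to which this definition is applied.

\begin{mainresult}\label{main}
Suppose that
\begin{equation}\label{parameters}
0<\eps\leq\frac{1}{64L^2},\qquad 0<\eps_1\leq\frac{\eps}{400L^4},\qquad V\in\Conf_{\eps_1}(\Om_1).
\end{equation}
Then, for every $n$, the set $\Conf_\eps(\Om)$ contains exactly one critical point $U_0$ of $\mcA$ under the constraint $\mcC(U)=V$. It lies in the interior of $\Conf_\eps(\Om)$. Moreover,
\begin{equation}\label{growth}
\mcA(W)\geq\mcA(U_0)+\frac{1}{8L^2}\sum_{x\in\Om}\|W(x)-U_0(x)\|_{\op}^2
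\end{equation}
for all $W\in\Conf(\Om)$ with $\mcC(W)=V$.
\end{mainresult}

\noindent The proof is completed in Subsection~\ref{conclusion}.

\begin{remark} We compare this statement with \cite{DST24}.
\begin{enumerate}
\item The first assertion is \cite[Theorem 1]{DST24}, with explicit constants. The regime $\eps_1\leq\eps^2$ used there is covered once $\eps\leq 1/(400L^4)$. We need no relation between $n$ and $L$, so boxes at the boundary may be incomplete.
\item Inequality (\ref{growth}) is not contained in \cite{DST24}. Note that $W$ need not be a small field. Applied along curves through $U_0$, the inequality bounds the Hessian of $\mcA$ on the constraint manifold from below by $1/(4L^2)$, uniformly in $n$. Positivity of this quadratic form is a question raised in the introduction of \cite{DST24}.
\item After Subsection~\ref{linearization} we use only the geometry of the sphere. Thus the Euclidean form of the theorem holds for all $O(N)$ models, $N\geq2$, with the same proof and the same constants.
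\end{enumerate}
\end{remark}

\section{Preparations}\label{preparations}

From now on we assume (\ref{parameters}).

\subsection{Euclidean form of the action and of the constraint}\label{linearization}

We identify $u=(u_0,\vec u)\in\real^4$ with the matrix $u_0+\ii\,\vec u\cdot\vec\sigma$, where $\vec\sigma$ are the Pauli matrices. This identification is real linear, it maps the unit sphere $S^3$ onto $SU(2)$, and
\[
u^*u=|u|^2\,1,\qquad \Tr(uv^*)=2\,u\cdot v.
\]
Hence $\|u\|_{\op}=|u|$, and the unitary factor of $u\neq0$ is $u/|u|$. For $u,v\in S^3$ we also get $\|uv^*-1\|_{\op}=|u-v|$ and $\Tr(1-uv^*)=|u-v|^2$. Therefore
\begin{equation}\label{dictionary}
\mcA(U)=\|\nabla U\|_{\Om'}^2,\qquad
U\in\Conf_\eps(\Om)\Leftrightarrow\|\nabla U\|_\infty\leq\eps,\qquad
\mcC(U)(y)=\frac{(QU)(y)}{|(QU)(y)|},
\end{equation}
the last formula being valid when $(QU)(y)\neq0$.

We will work with the compact set
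\begin{equation}\label{M}
\mcM:=\{U:\Om\to S^3\mid (QU)(y)\in[0,\infty)\,V(y)\text{ for all }y\in\Om_1\}.
\end{equation}
Every $U$ with $\mcC(U)=V$ belongs to $\mcM$. Conversely, if $U\in\mcM$ and $QU$ has no zeros, then $\mcC(U)=V$. The block-constant field $\tV(x):=V(y_x)$ belongs to $\mcM$. Since the ends of a bond lie in the same box or in adjacent boxes, we have
\begin{equation}\label{V-bound}
\|\nabla\tV\|_\infty\leq\eps_1.
\end{equation}

\subsection{Estimates in one box}\label{sets}

We put $\mcM_\eps:=\mcM\cap\Conf_\eps(\Om)$. The first lemma corresponds to \cite[Lemma 2.3]{DST24}.

\begin{lemma}\label{close}
If $U\in\mcM_\eps$, then $\|U-\tV\|_\infty\leq 1/4$ and $U(x)\cdot\tV(x)\geq1/2$ for all $x\in\Om$.
\end{lemma}

\begin{proof}
Let $q:=(QU)(y_x)$, so that $q=|q|\tV(x)$ and $|q|\leq1$. Any two sites of a box are joined by a path of at most $2L$ bonds, hence $|U(x)-q|\leq2L\eps$. Furthermore, $|\tV(x)-q|=1-|q|\leq|U(x)-q|$. Thus $|U(x)-\tV(x)|\leq4L\eps\leq1/4$. The second claim follows from $U\cdot\tV=1-\frac12|U-\tV|^2$.
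\end{proof}

In particular, $QU$ has no zeros for $U\in\mcM_\eps$. So $\mcC$ is smooth near $\mcM_\eps$, and
\[
\mcM_\eps=\{U\in\Conf_\eps(\Om)\mid\mcC(U)=V\}
\]
is exactly the set in which Theorem~\ref{main} counts critical points.

The next lemma will give both uniqueness and existence.

\begin{lemma}\label{poincare}
Let $U,W\in\mcM$ and $\|U-\tV\|_\infty\leq1/4$. Then, for each box $B$,
\begin{equation}\label{poincare-eq}
\|W-U\|_B^2\leq4L^2\,\|\nabla(W-U)\|_{B'}^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B_1(y)$, $v:=V(y)$, $f:=W-U$ and $\bar f:=(Qf)(y)$. We first recall the standard path argument for the Poincar\'e inequality. Join each ordered pair $x,x'\in B$ by the path which runs first along the row of $x$ and then along the column of $x'$. Each path has at most $2L$ bonds. Each bond lies on at most $L|B|$ paths, because it fixes either the row of $x$ or the column of $x'$. The Cauchy--Schwarz inequality along the paths gives
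\begin{equation}\label{oscillation}
\|f\|_B^2-|B|\,|\bar f|^2=\frac{1}{2|B|}\sum_{x,x'\in B}|f(x)-f(x')|^2\leq L^2\|\nabla f\|_{B'}^2.
\end{equation}

It remains to bound the mean. By (\ref{M}), $\bar f$ is a multiple of $v$. Also, $f\cdot(U+W)=|W|^2-|U|^2=0$ at each site. Consequently,
\[
2|B|\,|\bar f|=\Big|\sum_{x\in B}f(x)\cdot\big(2v-U(x)-W(x)\big)\Big|\leq\|f\|_B\big(\|v-U\|_B+\|v-W\|_B\big).
\]
Here $\|v-U\|_B^2\leq|B|/16$ by assumption, and $\|v-W\|_B^2=2|B|\big(1-v\cdot(QW)(y)\big)\leq2|B|$ by (\ref{M}). Since $\frac14+\sqrt2<\sqrt3$, we obtain $|B|\,|\bar f|^2\leq\frac34\|f\|_B^2$. Inserting this into (\ref{oscillation}) gives (\ref{poincare-eq}).
\end{proof}

\section{Geometric considerations}\label{geometric}

\subsection{The critical point equation}

\begin{proposition}\label{multipliers}
Let $U\in\mcM_\eps$.
\begin{enumerate}
\item If $U$ minimizes $\mcA$ over $\mcM$, then $U$ is a critical point.
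\item If $U$ is a critical point, then there are numbers $\mu(x)$ and vectors $\lambda(y)\perp V(y)$ such that
\begin{equation}\label{EL}
\nabla^*\nabla U(x)=\mu(x)U(x)+\lambda(y_x),\qquad|\mu(x)|\leq8\eps,\qquad x\in\Om.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_y:\real^4\to V(y)^\perp$ be the orthogonal projection. By Lemma~\ref{close}, $(QU)(y)\cdot V(y)>0$. So, in a neighbourhood of $U$ in $(\real^4)^\Om$, the set $\mcM$ consists of the solutions $W$ of
\begin{equation}\label{equations}
|W(x)|^2=1\quad(x\in\Om),\qquad P_y(QW)(y)=0\quad(y\in\Om_1).
\end{equation}
The linear combinations of the gradients of these constraints at $U$ are the fields
\begin{equation}\label{normal}
F(x)=\mu(x)U(x)+\lambda(y_x),\qquad\mu(x)\in\real,\quad\lambda(y)\in V(y)^\perp.
\end{equation}
Taking the scalar product with $\tV(x)$ removes $\lambda$, and Lemma~\ref{close} gives
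\begin{equation}\label{mu-bound}
|\mu(x)|=\frac{|F(x)\cdot\tV(x)|}{U(x)\cdot\tV(x)}\leq2|F(x)|.
\end{equation}
In particular, $F=0$ forces $\mu=0$ and then $\lambda=0$. The gradients are therefore linearly independent. So $\mcM$ is a submanifold near $U$, and (\ref{normal}) is its normal space at $U$.

The velocities $\xi=\ii XU$ of the curves in (\ref{critical}) range over all fields with $\xi(x)\perp U(x)$. By (\ref{dictionary}), the derivative of $\mcC(\,\cdot\,)(y)$ along $\xi$ is $P_y(Q\xi)(y)/|(QU)(y)|$. Comparing with (\ref{equations}), we see that the premise of (\ref{critical}) selects exactly the tangent vectors of $\mcM$ at $U$. Hence $U$ is critical if and only if the gradient $2\nabla^*\nabla U$ of $\mcA$ is of the form (\ref{normal}).

This condition holds at a minimizer, by the Lagrange multiplier rule, which proves part 1. Part 2 follows from (\ref{mu-bound}) with $F=\nabla^*\nabla U$, because $|\nabla^*\nabla U(x)|\leq4\eps$.
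\end{proof}

\subsection{Uniqueness of the critical point}

\begin{proposition}\label{uniqueness}
If $U\in\mcM_\eps$ is a critical point, then
\begin{equation}\label{strict}
\mcA(W)-\mcA(U)\geq\frac{1}{8L^2}\|W-U\|_\Om^2\qquad\text{for all }W\in\mcM.
\end{equation}
In particular, $\mcM_\eps$ contains at most one critical point.
\end{proposition}

\begin{proof}
Let $f:=W-U$. From $|U+f|^2=|U|^2$ we get $2U\cdot f=-|f|^2$ at each site. The sum of $f$ over $B_1(y)$ is a multiple of $V(y)$, so it is orthogonal to $\lambda(y)$. Thus (\ref{EL}) yields
\[
\mcA(W)-\mcA(U)=\|\nabla f\|_{\Om'}^2+2\sum_{x\in\Om}f(x)\cdot\nabla^*\nabla U(x)
=\|\nabla f\|_{\Om'}^2-\sum_{x\in\Om}\mu(x)|f(x)|^2.
\]
We drop the bonds between different boxes and apply Lemma~\ref{poincare} in each box, as Lemma~\ref{close} permits. This bounds the right-hand side from below by $\big(\frac{1}{4L^2}-8\eps\big)\|f\|_\Om^2$. Since $8\eps\leq\frac{1}{8L^2}$, we obtain (\ref{strict}). Thus every critical point in $\mcM_\eps$ is the only minimizer of $\mcA$ over $\mcM$.
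\end{proof}

\section{Analytic considerations}\label{analytic}

\subsection{$\mathcal{L}^\infty$-bound on minimizers}

In the following proposition no small field condition is imposed on $U$.

\begin{proposition}\label{sup-bound}
If $U$ minimizes $\mcA$ over $\mcM$, then $\|U-\tV\|_\infty\leq160L^4\eps_1$.
\end{proposition}

\begin{proof}
Put $f:=U-\tV$ and fix $z\in\Om_1$. For $k=0,1,\ldots$ let $\Lambda_k$ be the union of the boxes $B_1(y)$, $y\in\Om_1$, with $\max_\nu|y_\nu-z_\nu|\leq kL$, and set
\[
m_k:=\|f\|_{\Lambda_k}^2.
\]
Let $S_k$ be the set of bonds with at least one end in $\Lambda_k$. Since $\Lambda_k$ is a rectangle with at most $(2k+1)^2L^2$ sites, we have $|S_k|\leq4(2k+1)^2L^2$.

Define $W:=\tV$ on $\Lambda_k$ and $W:=U$ elsewhere. The conditions in (\ref{M}) concern each box separately, so $W\in\mcM$ and hence $\mcA(U)\leq\mcA(W)$. Bonds outside $S_k$ contribute equally to both actions, which leaves
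\begin{equation}\label{comparison}
\|\nabla U\|_{S_k}^2\leq\|\nabla W\|_{S_k}^2.
\end{equation}

On bonds inside a box we have $\nabla U=\nabla f$. Thus Lemma~\ref{poincare}, applied to the pair $(\tV,U)$ in each box of $\Lambda_k$, shows that the left-hand side of (\ref{comparison}) is at least $m_k/(4L^2)$.

For the right-hand side we use (\ref{V-bound}). If both ends of $b$ are in $\Lambda_k$, then $|\nabla W(b)|\leq\eps_1$. If $b\in S_k$ has an end $x\notin\Lambda_k$, then $x\in\Lambda_{k+1}\setminus\Lambda_k$ and $|\nabla W(b)|^2\leq2\eps_1^2+2|f(x)|^2$. Each such $x$ occurs for only one bond, because $\Lambda_k$ is a rectangle. So the right-hand side is at most $2(m_{k+1}-m_k)+2|S_k|\eps_1^2$.

With $K:=8L^2$ we have shown that
\[
m_k\leq K\big(m_{k+1}-m_k+4(2k+1)^2L^2\eps_1^2\big).
\]
Now we fill the hole, that is, we add $Km_k$ to both sides. This gives
\begin{equation}\label{recursion}
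m_k\leq\theta\,\big(m_{k+1}+4(2k+1)^2L^2\eps_1^2\big),\qquad\theta:=\frac{K}{K+1}<1.
\end{equation}
The inequality holds for all $k\geq0$, including those for which $\Lambda_k=\Om$. As $m_k\leq4n^2$, we have $\theta^km_k\to0$ for $k\to\infty$. Iterating (\ref{recursion}), and using $(2k+1)^2\leq4(k+1)(k+2)$, we conclude that
\[
m_0\leq16L^2\eps_1^2\sum_{k=0}^\infty(k+1)(k+2)\theta^k=32L^2(K+1)^3\eps_1^2\leq32\cdot9^3L^8\eps_1^2\leq(160L^4\eps_1)^2.
\]
Finally, $|f(x)|^2\leq m_0$ for $x\in B_1(z)$, and $z$ was arbitrary.
\end{proof}

\subsection{The main result}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\mcM$ is compact and contains $\tV$, so $\mcA$ has a minimizer $U_0$ over $\mcM$. By (\ref{V-bound}), Proposition~\ref{sup-bound} and (\ref{parameters}),
\[
\|\nabla U_0\|_\infty\leq\eps_1+2\|U_0-\tV\|_\infty\leq321L^4\eps_1<\eps.
\]
Thus $U_0$ lies in the interior of $\Conf_\eps(\Om)$ and belongs to $\mcM_\eps$. In particular, $\mcC(U_0)=V$. It is a critical point by Proposition~\ref{multipliers}, and the only one in $\mcM_\eps$ by Proposition~\ref{uniqueness}. Inequality (\ref{growth}) follows from (\ref{strict}), since $\mcM$ contains every $W$ with $\mcC(W)=V$.
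\end{proof}

\end{document}
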